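# Minkowski equality for filtrations from the triangle inequality in $\ell^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Sarkar characterized equality in the Minkowski inequality for bounded $s$-filtrations of an excellent local domain. We give a short proof. The common refinement of two chains of ideals turns the Minkowski inequality into the triangle inequality in a finite weighted $\ell^k$ space. The equality case then follows from uniform convexity. The argument needs neither mixed multiplicities nor the Brunn–Minkowski theorem, and it does not assume the classical theorem for ideals.

## 1. Introduction

### Definitions and statement

Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension $d$, and let $\mathfrak a$ be an $\mathfrak m$-primary ideal. We assume throughout that $R$ is analytically unramified, as every excellent local domain is. Fix $0\le s<d$ and put $k=d-s$.

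For a finitely generated module $M$ of dimension at most $s$, put
$$\lambda(M)=e_s(\mathfrak a,M)=\sum_{\dim R/\mathfrak p=s}\ell_{R_\mathfrak p}(M_\mathfrak p)\,e(\mathfrak a,R/\mathfrak p).$$
The function $\lambda$ is nonnegative and additive on short exact sequences. For $s=0$ it is the length.

Call an ideal $K$ *admissible* if $\dim R/K\le s$, allowing $K=R$. For such an ideal, the limit
$$e(K)=\lim_{n\to\infty}k!\,\lambda(R/K^n)/n^k$$
exists by Hilbert–Samuel theory. If $K=(f_1,\dots,f_q)$, then
$$e\big((f_1^r,\dots,f_q^r)\big)=e(K^r)=r^ke(K),\tag{1}$$
because $K^{r(n+q)}\subset(f_1^r,\dots,f_q^r)^n\subset K^{rn}$.

A *filtration* $\mathcal I$ is a chain of ideals $R=I_0\supset I_1\supset\cdots$ with $I_mI_n\subset I_{m+n}$. It is *nontrivial* if $I_1\ne R$, and *admissible* if $I_1$ is admissible. The multiplicity of an admissible filtration is
$$e(\mathcal I)=\lim_{n\to\infty}\frac{e(I_n)}{n^k}=\inf_{n\ge1}\frac{e(I_n)}{n^k}.\tag{2}$$
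The limit exists and equals the infimum because $I_m^{\lceil n/m\rceil}\subset I_n$.

This is the multiplicity $e_s(\mathfrak a,\mathcal I)=\lim k!\,\lambda(R/I_n)/n^k$ of [CS]. Indeed, the standard volume = multiplicity formula [C1, Theorem 6.5] states that
$$\lim k!\,\ell(A/I_n)/n^k=\lim e(I_n)/n^k$$
for a filtration by $\mathfrak m_A$-primary ideals of an analytically unramified local ring $A$ of dimension $k$. Apply it to the finitely many rings $R_\mathfrak p$ that contribute to $\lambda(R/I_1)$. Those of dimension less than $k$ contribute zero to both limits.

Write $\mathcal I\mathcal J=\{I_nJ_n\}$ and $R[\mathcal I]=\bigoplus I_nT^n$. A bar over a subalgebra of $R[T]$ denotes its integral closure in $R[T]$.

Suppose that $R$ is a domain. An *$s$-valuation* is a discrete valuation of its fraction field, nonnegative on $R$, whose center $\mathfrak p$ has $\dim R/\mathfrak p=s$ and whose residue field has transcendence degree $\operatorname{ht}\mathfrak p-1$ over $\kappa(\mathfrak p)$. A filtration $\mathcal I$ is a *bounded $s$-filtration* if
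$$\overline{R[\mathcal I]}=\bigoplus_n D_nT^n,\qquad D_n=\{f\in R:\nu_i(f)\ge na_i\text{ for all }i\},\tag{3}$$
for finitely many $s$-valuations $\nu_i$ and positive integers $a_i$. It is a *real bounded $s$-filtration* if this holds with positive real $a_i$.

**Theorem** (Cutkosky–Sarkar [CS, Theorem 7.6]). *Let $R$ be an excellent local domain, let $k=d-s\ge2$, and let $\mathcal I,\mathcal J$ be nontrivial bounded $s$-filtrations. The following are equivalent.*

*(i) $e(\mathcal I\mathcal J)^{1/k}=e(\mathcal I)^{1/k}+e(\mathcal J)^{1/k}$.*

*(ii) There are positive integers $a,b$ with $\overline{\bigoplus_n I_{an}T^n}=\overline{\bigoplus_n J_{bn}T^n}$.*

The condition $k\ge2$ is not written in the cited statement, but it is necessary. In a power series ring $F[[x,y]]$ over a field, with $s=1$, the filtrations $\{(x^n)\}$ and $\{(y^n)\}$ satisfy (i) and not (ii). Our proof of (ii)$\Rightarrow$(i) also covers $k=1$.

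### Previous proofs

For powers of $\mathfrak m$-primary ideals, the theorem is due to Teissier [T], Rees and Sharp [RS], and Katz [K].

Cutkosky [C2] proved the case $s=0$. His key step, [C2, Theorem 10.3], uses mixed multiplicities of filtrations and the Teissier–Rees–Sharp inequalities. It constructs suitably truncated Okounkov bodies and applies the equality case of the Brunn–Minkowski theorem to them. Cutkosky and Sarkar deduce the general case by localization, with a further argument on mixed multiplicities to match the constants at different primes.

The later treatments I know retain this key step. Blum, Liu and Qi [BLQ, Corollary 1.5] take the hard implication from [C2, Theorem 10.3]. In 2026, Cutkosky [C3] redeveloped the $\mathfrak m$-primary theory from definition (2) without Okounkov bodies, "with the one exception being the proof of the Minkowski equality".

### What is new

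The contribution is the proof. Its main step is Proposition 2, which gives the Minkowski inequality together with an explicit stability estimate by counting lengths. All $s$ are treated at once, without passing to a normalization or a blow-up.

Starting from definition (2), the only input beyond basic commutative algebra is the following textbook fact.

> **Rees** [HS, Theorem 9.1.2]. For every ideal $K$ of an analytically unramified local ring, there is a $c$ with $\overline{K^{n+c}}\subset K^n$ for all $n$.

In particular, for filtrations of excellent local domains, the proof removes the exception noted in [C3]. The volume = multiplicity formula, whose proof does use Okounkov bodies, serves only to identify (2) with the definition in [CS]. It is not used in Sections 2–5.

Several ideas have precedents.

- Lemma 1 collects standard properties of the asymptotic Samuel function; see [CP] for filtrations. Orders of elements are also used in [C2] to prove rationality.
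- A joint distribution of two filtrations is used in [BLQ] to prove convexity along geodesics.
- The multiplication by $f^n$ in Lemma 3 follows an argument I recall from [LX] and [BLQ].
- Proposition 2 is modelled on the subadditivity of radial functions of coconvex sets. Fillastre [F] showed that the Brunn–Minkowski theorem for such sets is elementary.

## 2. Order functions

An *order function* is a map $w:R\to[0,\infty]$ with
$$w(0)=\infty,\qquad w(f+g)\ge\min(w(f),w(g)),\qquad w(fg)\ge w(f)+w(g).$$
The sets $[w\ge t]=\{f:w(f)\ge t\}$ are ideals. If they are all admissible, call $w$ admissible and put
$$\operatorname{vol}(w)=\liminf_{t\to\infty}k!\,\lambda(R/[w\ge t])/t^k.$$
This is finite, since $[w\ge t]\supset[w\ge1]^{\lceil t\rceil}$. It decreases as $w$ increases, and $\operatorname{vol}(cw)=c^{-k}\operatorname{vol}(w)$ for $c>0$. The minimum of two admissible order functions is again one. We use the conventions $1/0=\infty$ and $1/\infty=0$.

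For a filtration $\mathcal I$, let $o(f)=\sup\{n:f\in I_n\}$ and define
$$w_{\mathcal I}(f)=\sup\{n/r:\ r\ge1,\ f^r\in I_n\}=\lim_{r\to\infty}o(f^r)/r.$$
The second equality is Fekete's lemma for the superadditive sequence $o(f^r)$. Thus $w_{\mathcal I}(f^r)=rw_{\mathcal I}(f)$, and $w_{\mathcal I}(f)>0$ exactly when $f\in\sqrt{I_1}$. For an ideal $K$, write $w_K$ for the function attached to $\{K^n\}$.

**Lemma 1.** *Let $\mathcal I,\mathcal J$ be filtrations.*

*(a) $w_{\mathcal I}$ is an order function.*

*(b) $1/w_{\mathcal I\mathcal J}\le 1/w_{\mathcal I}+1/w_{\mathcal J}$.*

*(c) $nw_{I_n}\le w_{\mathcal I}$, and $nw_{I_n}\to w_{\mathcal I}$ pointwise.*

*(d) If $R[\mathcal I]\subset R[\mathcal J]$ is an integral extension, then $w_{\mathcal I}=w_{\mathcal J}$.*

*(e) If $\mathcal I,\mathcal J$ are admissible and $w_{\mathcal I}\le cw_{\mathcal J}$ with $c>0$, then $e(\mathcal J)\le c^ke(\mathcal I)$.*

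*(f) $\operatorname{vol}(w_K)=e(K)$ for every admissible ideal $K$.*

*Proof.* (a) The inequality for products follows from the limit formula. If $0\le t<\min(w_{\mathcal I}(f),w_{\mathcal I}(g))$, there is a $C$ such that $o(f^r)$ and $o(g^r)$ are at least $tr-C$ for all $r\ge0$. The binomial theorem gives $o((f+g)^r)\ge tr-2C$, so $w_{\mathcal I}(f+g)\ge t$.

(b) If $f^p\in I_m$ and $f^q\in J_n$ with $m,n\ge1$, then $f^{pn+qm}\in I_{mn}J_{mn}$. Hence $1/w_{\mathcal I\mathcal J}(f)\le p/m+q/n$. Take infima.

(c) The inequality follows from $I_n^m\subset I_{nm}$. If $f^r\in I_m$ with $m\ge1$, then $f^{r\lceil n/m\rceil}\in I_n$. Hence $\liminf_n nw_{I_n}(f)\ge m/r$.

(d) An element $f\in J_n$ satisfies an equation $f^q+c_1f^{q-1}+\dots+c_q=0$ with $c_i\in I_{in}$. By induction, $f^r\in I_{(r-q)n}$ for all $r$, where $I_m=R$ for $m\le0$. Thus $w_{\mathcal I}\ge n$ on $J_n$. Applying this to powers of an arbitrary element gives $w_{\mathcal I}\ge w_{\mathcal J}$. The reverse inequality is clear.

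(e) Let $n>c$, write $I_n=(f_1,\dots,f_q)$, and put $m=\lceil n/c\rceil-1$. Since $w_{\mathcal J}(f_i)>m$, all the $f_i^r$ lie in $J_{rm}$ for large $r$. By (1) and (2),
$$e(\mathcal J)\le e(J_{rm})/(rm)^k\le e(I_n)/m^k.$$
Let $n\to\infty$.

(f) If $w_K(f)>n$, then $f^r\in K^{rn}$ for some $r$, so $f\in\overline{K^n}$. By Rees's theorem, $K^{n+1}\subset[w_K\ge n+1]\subset K^{n-c}$ for a fixed $c$ and all $n\ge c$. The claim follows. ∎

## 3. The Minkowski inequality with stability

**Proposition 2.** *Let $K,L$ be admissible ideals, and put $\alpha=e(K)^{1/k}$, $\beta=e(L)^{1/k}$, $\gamma=e(KL)^{1/k}$. Then $\gamma\le\alpha+\beta$. If $k\ge2$ and $\alpha,\beta>0$, then, with $\theta=\alpha/(\alpha+\beta)$,*
$$\operatorname{vol}\big(\min(\alpha w_K,\beta w_L)\big)^{1/k}\le 1+\left(\frac{1-\big(\gamma/(\alpha+\beta)\big)^k}{\theta(1-\theta)}\right)^{1/k}.\tag{4}$$

Both $\alpha w_K$ and $\beta w_L$ have volume $1$. So (4) says that near equality forces their minimum to have volume near $1$ as well.

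*Proof.* **Step 1: a measure on a finite grid.** Fix an integer $N\ge2$. Put $P=K\cap L$ and $Q=K^N\cap L^N$. Define two chains from $P$ down to $Q$ by
$$A_i=P\cap K^i,\quad B_i=P\cap L^i\quad(1\le i\le N),\qquad A_{N+1}=B_{N+1}=Q.$$
Refine the first chain by inserting the ideals $A_{i+1}+(A_i\cap B_j)$ between $A_i$ and $A_{i+1}$. As in the Schreier refinement theorem, the successive quotients are
$$G_{ij}=\frac{A_i\cap B_j}{(A_{i+1}\cap B_j)+(A_i\cap B_{j+1})}\qquad(1\le i,j\le N).$$
Let $\mu$ be the measure on $\{1,\dots,N\}^2$ with masses $\mu_{ij}=\lambda(G_{ij})$. Additivity of $\lambda$ and the symmetry of this formula give
$$\sum_j\mu_{ij}=\lambda(A_i/A_{i+1}),\qquad\sum_i\mu_{ij}=\lambda(B_j/B_{j+1}).\tag{5}$$

For an ideal $H\supset Q$, map the refined chain to $R/H$. Its step at $(i,j)$ becomes a quotient of $G_{ij}$, and becomes zero if $K^i\cap L^j\subset H$. Therefore
$$\lambda(R/H)\le\lambda(R/P)+\mu\{(i,j):K^i\cap L^j\not\subset H\}.\tag{6}$$

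For a real function $z$ on the grid, define a weighted $\ell^k$ seminorm by
$$\|z\|_N^k=\frac{(k-1)!}{\log N}\sum_{i,j}\mu_{ij}|z(i,j)|^k=\frac{k!}{\log N}\int_0^\infty\mu\{|z|>1/t\}\,\frac{dt}{t^{k+1}}.\tag{7}$$
Put $x(i,j)=1/i$ and $y(i,j)=1/j$.

**Step 2: upper bounds.** We claim that
$$\limsup_N\|x\|_N\le\alpha,\qquad\limsup_N\|y\|_N\le\beta.\tag{8}$$
The mass $\mu\{x>1/t\}=\mu\{i<t\}$ is zero for $t\le1$. For $1<t\le N$, it is at most $\lambda(R/K^{\lceil t\rceil})$ by (5), and $k!\,\lambda(R/K^{\lceil t\rceil})/t^k\to\alpha^k$ as $t\to\infty$. This range therefore contributes at most $\alpha^k+o(1)$ to (7).

The total mass is $\lambda(P/Q)=O(N^k)$, so the range $t>N$ contributes $O(1/\log N)$. The same argument applies to $y$.

**Step 3: lower bounds.** Let $\varphi(\xi,\eta)$ be $\xi+\eta$ or, when $\alpha,\beta>0$, the function $\max(\xi/\alpha,\eta/\beta)$. Let $w$ be an admissible order function with $1/w\le\varphi(1/w_K,1/w_L)$. We claim that
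$$\operatorname{vol}(w)^{1/k}\le\liminf_N\|\varphi(x,y)\|_N.\tag{9}$$
On $K^i\cap L^j$ we have $1/w\le\varphi(1/i,1/j)$. In particular, $H=[w\ge t]$ contains $Q$ for $1\le t\le N/\varphi(1,1)$. For these $t$, (6) gives
$$\mu\{\varphi(x,y)>1/t\}\ge\lambda(R/[w\ge t])-\lambda(R/P).$$
Insert this in (7). The constant $\lambda(R/P)$ contributes $O(1/\log N)$. The other term contributes at least $\operatorname{vol}(w)-o(1)$, by the definition of volume. This proves (9).

**Step 4: the triangle inequality.** By Lemma 1(b) and (f), we may apply (9) to $w=w_{KL}$ and obtain
$$\gamma\le\liminf_N\|x+y\|_N.\tag{10}$$
The triangle inequality and (8) now give $\gamma\le\alpha+\beta$.

**Step 5: uniform convexity.** Suppose that $k\ge2$ and $\alpha,\beta>0$. For real $X,Y\ge0$,
$$\theta(1-\theta)|X-Y|^k\le\theta X^k+(1-\theta)Y^k-(\theta X+(1-\theta)Y)^k.\tag{11}$$
Indeed, by symmetry we may assume $h=X-Y\ge0$. The right side is then
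$$\sum_{r=2}^k\binom kr(\theta-\theta^r)h^rY^{k-r}\ge(\theta-\theta^k)h^k\ge\theta(1-\theta)h^k.$$

Apply (11) at each grid point to $X=x/\alpha$ and $Y=y/\beta$, and sum against $\mu$. Since $\theta X+(1-\theta)Y=(x+y)/(\alpha+\beta)$, (8) and (10) give
$$\theta(1-\theta)\limsup_N\|X-Y\|_N^k\le1-\big(\gamma/(\alpha+\beta)\big)^k.$$
Finally, $\|\max(X,Y)\|_N\le\|X\|_N+\|X-Y\|_N$. Applying (9) to $w=\min(\alpha w_K,\beta w_L)$ proves (4). ∎

Take $K=I_n$ and $L=J_n$, divide by $n$, and let $n\to\infty$. For all admissible filtrations we obtain
$$e(\mathcal I\mathcal J)^{1/k}\le e(\mathcal I)^{1/k}+e(\mathcal J)^{1/k}.\tag{12}$$

## 4. Comparison with a valuation

In Sections 4 and 5, $R$ is an excellent local domain. In this section, $\nu$ denotes a positive real multiple of an $s$-valuation. It is an admissible order function, since each $[\nu\ge t]$ contains a power of the center of $\nu$.

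**Lemma 3.** *(a) $\operatorname{vol}(\nu)>0$.*

*(b) Let $w,v$ be admissible order functions with $w\le v$ and $w\le\nu$. If $\nu(f)<\tau\le v(f)$ for some $f\in R$ and some real $\tau$, then*
$$\operatorname{vol}(w)\ge\operatorname{vol}(v)+\big(1-\nu(f)/\tau\big)^k\operatorname{vol}(\nu).$$

*Proof.* (a) Since $R$ is a catenary local domain, the center $\mathfrak p$ of $\nu$ has height $k$. So there are $k-1$ units of the valuation ring whose residues are algebraically independent over $\kappa(\mathfrak p)$. Write them as $g_1/g_0,\dots,g_{k-1}/g_0$, with $g_i\in R$ and $0\ne g_0\in\mathfrak p$. All the $g_i$ have the same value $c>0$.

The monomials of degree $j$ in $g_0,\dots,g_{k-1}$ are linearly independent in the $R/\mathfrak p$-module $[\nu\ge jc]/[\nu>jc]$. To see this, divide a relation by $g_0^j$ and take residues. Hence
$$\lambda(R/[\nu\ge nc])\ge\sum_{j=0}^{n-1}\binom{j+k-1}{k-1}\ge\frac{n^k}{k!},$$
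and $\operatorname{vol}(\nu)\ge c^{-k}$.

(b) For large $t$, put $n=\lceil t/\tau\rceil$, so that $f^n\in[v\ge t]$. If $gf^n\in[w\ge t]$, then $\nu(g)\ge t-n\nu(f)$. Thus the submodule of $[v\ge t]/[w\ge t]$ generated by $f^n$ surjects onto $R/[\nu\ge t-n\nu(f)]$. It follows that
$$\lambda(R/[w\ge t])\ge\lambda(R/[v\ge t])+\lambda(R/[\nu\ge t-n\nu(f)]).$$
Multiply by $k!/t^k$ and take lower limits. ∎

**Proposition 4.** *Let $k\ge2$, and let $\mathcal I,\mathcal J$ be admissible filtrations with $\alpha=e(\mathcal I)^{1/k}>0$, $\beta=e(\mathcal J)^{1/k}>0$ and $e(\mathcal I\mathcal J)^{1/k}=\alpha+\beta$. If $\alpha w_{\mathcal I}\le\nu$, then $\beta w_{\mathcal J}\le\nu$.*

*Proof.* Put $u_n=e(I_n)^{1/k}w_{I_n}$ and $v_n=e(J_n)^{1/k}w_{J_n}$. Both have volume $1$ by Lemma 1(f). Apply (4) to $K=I_n$ and $L=J_n$. As $n\to\infty$, the numerator in (4) tends to $0$ and the denominator tends to $\alpha\beta/(\alpha+\beta)^2>0$. Hence
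$$\limsup_n\operatorname{vol}(\min(u_n,v_n))\le1.$$

Suppose that $\nu(f)<\beta w_{\mathcal J}(f)$ for some $f$. Choose $c>1$ and $\tau$ with $c\nu(f)<\tau<\beta w_{\mathcal J}(f)$. By (2) and Lemma 1(c), for all large $n$ we have $u_n\le c\nu$ on $R$ and $v_n(f)\ge\tau$. Lemma 3 gives
$$\operatorname{vol}(\min(u_n,v_n))\ge1+\big(1-c\nu(f)/\tau\big)^k\operatorname{vol}(c\nu).$$
The right side is greater than $1$ and independent of $n$, a contradiction. ∎

Proposition 4 does not assume boundedness. It replaces [C2, Theorem 10.3], the step that previously required convex geometry.

## 5. Proof of the theorem

**Reformulation of (ii).** Let $\mathcal I$ be as in (3). By Lemma 1(d),
$$w_{\mathcal I}=w_{\{D_n\}}=\min_i\nu_i/a_i,\qquad D_n=[w_{\mathcal I}\ge n].\tag{13}$$
So $\sqrt{I_1}$ is the intersection of the centers of the $\nu_i$. In particular, $\mathcal I$ is admissible and $I_1\ne0$. There is at least one $\nu_i$, because $\mathcal I$ is nontrivial. The same remarks apply to $\mathcal J$.

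The integral closure of $\bigoplus I_{an}T^n$ is graded [HS, Theorem 2.3.2]. It contains $fT^n$ exactly when $f$ satisfies an equation $f^q+c_1f^{q-1}+\dots+c_q=0$ with $c_i\in I_{ani}$. This says that $fT^{an}$ is integral over $R[\mathcal I]$, that is, $f\in D_{an}$.

Thus (ii) says that $[w_{\mathcal I}\ge an]=[w_{\mathcal J}\ge bn]$ for all $n$. Testing this on all powers of an element shows that (ii) is equivalent to
$$w_{\mathcal I}=c\,w_{\mathcal J}\quad\text{for some positive rational }c=a/b.\tag{14}$$

Put $\alpha=e(\mathcal I)^{1/k}$ and $\beta=e(\mathcal J)^{1/k}$.

**(i)$\Rightarrow$(ii).** By (13), Lemma 1(c) and (f), and Lemma 3(a),
$$e(I_n)/n^k=\operatorname{vol}(nw_{I_n})\ge\operatorname{vol}(\nu_1/a_1)>0.$$
Hence $\alpha>0$, and likewise $\beta>0$.

Apply Proposition 4 to each $\nu=\alpha\nu_i/a_i$ and take the minimum over $i$. This gives $\beta w_{\mathcal J}\le\alpha w_{\mathcal I}$. By symmetry,
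$$\alpha w_{\mathcal I}=\beta w_{\mathcal J}.$$
Evaluate at a nonzero $f\in I_1$. By (13), both $w_{\mathcal I}(f)\ge1$ and $w_{\mathcal J}(f)$ are rational. So $c=\beta/\alpha$ is rational, and (14) holds.

**(ii)$\Rightarrow$(i).** Assume (14). Lemma 1(e), applied in both directions, gives $\beta=c\alpha$. On $I_nJ_n$ we have $w_{\mathcal I}\ge(1+c)n$, so $(1+c)w_{\mathcal I\mathcal J}\le w_{\mathcal I}$. By Lemma 1(e) again,
$$e(\mathcal I\mathcal J)^{1/k}\ge(1+c)\alpha=\alpha+\beta.$$
The reverse inequality is (12). ∎

## 6. Companion results

The same lemmas give the other principal results of [CS]. Nothing in this section is needed above.

**Rees's theorem** [CS, Theorem 7.4]. *Let $R$ be an excellent local domain, $\mathcal I$ a real bounded $s$-filtration, and $\mathcal J\supset\mathcal I$ any filtration. Then $e(\mathcal I)=e(\mathcal J)$ if and only if $\overline{R[\mathcal I]}=\overline{R[\mathcal J]}$.*

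Equal closures give equal multiplicities by Lemma 1(d) and (e). If the closures differ, then $J_m\not\subset D_m$ for some $m$. So $\nu_i(f)/a_i<\tau<w_{\mathcal J}(f)$ for some $f$, $i$ and $\tau$. For large $n$, apply Lemma 3 with $w=nw_{I_n}$, $v=nw_{J_n}$ and $\nu=\nu_i/a_i$. It bounds $(e(I_n)-e(J_n))/n^k$ below by a positive constant. Hence $e(\mathcal I)>e(\mathcal J)$.

**Module coefficients.** Let $R$ again be any analytically unramified local ring. For a finitely generated module $M$, put $e(\mathcal I;M)=\lim k!\,\lambda(M/I_nM)/n^k$. Then
$$e(\mathcal I;M)=\sum_{\dim R/\mathfrak q=d}r_\mathfrak q\,e\big(\mathcal I(R/\mathfrak q)\big),\qquad r_\mathfrak q=\ell(M_\mathfrak q).\tag{15}$$
Indeed, since $R$ is reduced, there are maps in both directions between $M$ and $\bigoplus(R/\mathfrak q)^{r_\mathfrak q}$ whose cokernels $C$ have dimension less than $d$. These satisfy $\lambda(C/I_nC)\le\lambda(C/I_1^nC)=O(n^{k-1})$. Each $R/\mathfrak q$ is analytically unramified, so Sections 2 and 3 apply to it.

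**Integral invariance** [CS, Theorem 1.1]. By Lemma 1(d), (e) and (15), an integral extension $R[\mathcal I]\subset R[\mathcal J]$ changes neither $\sqrt{I_1}$ nor $e(\mathcal I;M)$. In the remaining case $s=d$, the multiplicity depends only on $\sqrt{I_1}$, since each $R_\mathfrak q$ is a field.

**Minkowski inequalities** [CS, Theorem 1.2]. Formulas (12) and (15), with the triangle inequality in $\ell^k$, give
$$e(\mathcal I\mathcal J;M)^{1/k}\le e(\mathcal I;M)^{1/k}+e(\mathcal J;M)^{1/k}.$$

That theorem also asserts that the mixed multiplicities are log-convex. Here we only give a reduction to the classical case. For $p,q\ge0$, we have
$$I_n^pJ_n^q\subset I_{pn}J_{qn},\qquad (I_{pn}J_{qn})^r\subset I_{rn}^pJ_{rn}^q$$
for sufficiently divisible $r$. By integral invariance, $e(\{I_{pn}J_{qn}\};M)=\lim_n e(I_n^pJ_n^q;M)/n^k$. So the mixed multiplicities of $\mathcal I,\mathcal J$ are limits of positive combinations of those of $I_nR_\mathfrak p,J_nR_\mathfrak p$. The latter satisfy $e_i^2\le e_{i-1}e_{i+1}$ by Teissier–Rees–Sharp [HS, §17.7], and trivially if one ideal is the unit ideal. These inequalities are preserved under sums, by Cauchy–Schwarz, and under limits.
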